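\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}^9}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[The continuum limit for chiral molecules]
{A short proof of the continuum limit for systems of chiral molecules}
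\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braides, Garroni and Palombaro proved that the perimeter energies of packings
of two mirror-symmetric L-shaped molecules $\Gamma$-converge to an interfacial
energy on partitions into nine phases. We give a simpler, self-contained proof
of this theorem and of the accompanying compactness result. Two packings can be
joined along the boundary of a square at a cost controlled by the length of the
part of that boundary where their phases differ. Both $\Gamma$-convergence
inequalities follow by applying this estimate on a Vitali covering of the
interfaces, with no polyhedral approximation and no integral representation
theorem. Compactness is obtained by counting the ends of chains of molecules.
\end{abstract}
\maketitle

\section*{Introduction}
We are concerned with a planar lattice model of chiral molecules due to
Szabelski and Woszczyk \cite{SW}. A molecule is a column of three unit squares,
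with a fourth square attached to the right or to the left of the top one.
Molecules may be translated by integer vectors and may not overlap. The energy
of a family of molecules is the perimeter of its union.

Braides, Garroni and Palombaro \cite{BGP} determined the macroscopic behaviour
of this system. There are nine phases: eight periodic tilings of the plane, and
the vacuum. If the molecules are scaled by $\e$ and confined to a bounded
Lipschitz set $\Om$, then families with bounded energy converge, along
subsequences, to partitions of $\Om$ into nine sets of finite perimeter. Their
main result \cite[Theorem 3.4]{BGP} states that the energies $\Gamma$-converge
to an interfacial energy on such partitions. This energy includes a term on
$\partial\Om$, and its density is given by a homogenization formula.

In \cite{BGP} compactness is deduced from a local classification of the
configurations with zero energy, followed by coarse graining. The lower bound
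uses the blow-up method of Fonseca and M\"uller \cite{FM}, and boundary values
are adjusted in a frame selected among many concentric ones. For the upper
bound, the partition and the domain are first approximated by polyhedral ones
with rational normals. This rests on a density theorem (see \cite{CGM,BCG}),
and is followed by a construction along the sides and around the junctions.
For lattice systems with several ground states in general we refer to
\cite{BC,ABCS}, and for a recent use of cut-off constructions under hard-core
constraints to \cite{KZ}. The other established route to limits of this kind
is localization together with an integral representation theorem
\cite{AB,BFLM}, as in the recent paper \cite{AFL}. Peierls estimates for
general polyominoes are proved in \cite{He}, under the hypothesis that there
are only finitely many tilings.

Our aim is to prove the compactness and $\Gamma$-convergence theorems of
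\cite{BGP} in full, using only textbook measure theory and properties of sets
of finite perimeter. We make three simplifications.

First, no classification of ground states is needed. A finite family splits
into diagonal chains. The last molecule of each chain has a free edge, and
two phases can touch only near an end of a chain. Since a chain has just two
ends, the energy bounds the perimeter of each phase.

Second, no transition frame is needed. The phase at a point determines the
molecule through that point. Hence two families can be joined along the
boundary of a square, and the cost is controlled by the length of the part of
the boundary where their phases differ, as for sets of finite perimeter.

Third, the limit partition need not be regularized. We cover most of its
interfaces by small squares on whose boundaries it almost agrees with a flat
interface. Pasting the given family into a flat interface, in each square,
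gives the lower bound. Pasting an almost optimal flat interface into a crude
discretization of the partition gives the upper bound. Junctions and
irrational directions require no attention, and the constraint at
$\partial\Om$ is met by a translation.

Several ingredients are borrowed. The two local observations in
Lemma~\ref{chains} appear in Steps 1 and 4 of the proof of
\cite[Lemma 1.1]{BGP}; counting ends is what allows us to omit the rest of that
proof and the coarse graining. Lemma~\ref{paste} is a trace version of the
modification of boundary values in \cite{BGP}, and Lemma~\ref{wall} is the
usual subadditive construction, used there for rational normals. Inserting
solutions of local minimum problems on a Vitali covering comes from the global
method for relaxation of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM} (see
also \cite{BFLM}). Treating most of a rectifiable set accurately and the
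remainder crudely is also the principle behind the density theorems in
\cite{CGM,BCG}.

Section~\ref{Sect1} contains the notation and the estimate on the perimeter of
the phases, and Section~\ref{Sect2} the compactness theorem. In
Section~\ref{Sect3} we define the energy densities, establish the pasting
estimate and prove the $\Gamma$-convergence theorem. Section~\ref{Sect4}
collects some comments on the proof.

\section{Geometric setting}\label{Sect1}
We write $|x|_\infty=|x_1|\vee|x_2|$, $Q_r(x)=\{y:|y-x|_\infty<r/2\}$ and
$Q_r=Q_r(0)$. A \emph{square} is a set of the form $Q_r(x)$. For $m\in\Z^2$,
the \emph{cell} $m$ is $m+[0,1]^2$, and an \emph{edge} is a side of a cell. The
letters $C,c$ denote positive constants which may change from line to line.
They are absolute, except in Section~\ref{limit}, where they may depend on the
domain and on the limit partition.

A \emph{molecule} is one of the sets $R(n)=n+R$ and $S(n)=n+S$, $n\in\Z^2$,
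where
\begin{align*}
R&=([0,1]\times[0,3])\cup([1,2]\times[2,3]),\\
S&=([-1,0]\times[0,3])\cup([-2,-1]\times[2,3]).
\end{align*}
Molecules are closed and connected, with perimeter $10$ and diameter less than
$4$. Let $\E$ be the set of all families of molecules with pairwise disjoint
interiors. The \emph{energy} of a family $\cM$ in a Borel set $B$ is
\[
\F(\cM,B)=\cH^1\Bigl(B\cap\partial\bigcup\cM\Bigr).
\]
Every molecule belongs to exactly one of the families
\[
\cZ_i=\begin{cases}
\{R(n): n_2+n_1\equiv i \pmod 4\}, & i=1,\dots,4,\\
\{S(n): n_2-n_1\equiv i \pmod 4\}, & i=5,\dots,8,
\end{cases}
\]
and we call $i$ its \emph{phase}. We set $\cZ_0=\emptyset$.

The \emph{successor} of $R(n)$ is $R(n_1+1,n_2-1)$, and that of $S(n)$ is
$S(n_1-1,n_2-1)$. The \emph{stripe} of a molecule consists of the molecule and
all its iterated successors and predecessors. The cells $m$ of $R(n)$ lie one
on each of the four consecutive diagonals $m_2+m_1=n_2+n_1+t$, $t=0,\dots,3$.
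Those of $S(n)$ lie one on each of the diagonals $m_2-m_1=n_2-n_1+t$,
$t=1,\dots,4$. In both cases the stripe tiles these four diagonals. It follows
that $\cZ_1,\dots,\cZ_8$ are tilings of the plane, each invariant under
translations in $4\Z^2$.

\begin{lemma}\label{chains}
For every finite family $\cM\in\E$ and $i=1,\dots,8$,
\[
\cH^1\Bigl(\partial\bigcup(\cM\cap\cZ_i)\Bigr)\le C\,\F(\cM,\R^2).
\]
\end{lemma}

\begin{proof}
Call an edge \emph{free} if it separates an occupied cell from an empty one.
There are $P=\F(\cM,\R^2)$ free edges. A \emph{chain} is a maximal set of
consecutive molecules of a stripe which all belong to $\cM$. Its first and last
molecules are its \emph{ends}.

\emph{Step 1: there are at most $2P$ ends.}
A free edge belongs to just one molecule of $\cM$. It thus suffices to show
that the last molecule of each chain has a free edge, that is, that if
$M\in\cM$ has no free edge then its successor is in $\cM$. By symmetry we may
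take $M=R$, so that the cells $(1,1)$ and $(1,0)$ are occupied. The upper and
left neighbours of $(1,1)$ lie in $R$. Hence $(1,1)$ is the left cell in the
top row of its molecule, which is therefore $R(1,-1)$ or $S(3,-1)$. In the
second case the cell $(1,0)$, marked by $*$ in
\[
\begin{matrix}
R&R&\cdot\\ R&S&S\\ R&*&S\\ \cdot&\cdot&S
\end{matrix}
\]
has its upper, left and right neighbours in other molecules. No cell of a
molecule has this property, so $R(1,-1)\in\cM$.

\emph{Step 2: if $M,M'\in\cM$ have different phases and share an edge, then
there is an end within distance $C$ of that edge.}
We claim that a molecule $N$, equal to $M$ or to its successor or predecessor,
overlaps a molecule $N'$ of the stripe of $M'$. If $M$ and $M'$ are translates
of each other, their blocks of four diagonals are shifted by at most $4$, since
they share an edge. The shift is not $4$, since the phases differ, so we can
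take $N=M$. Otherwise, consider a cell of $M$ adjacent to $M'$. It lies on one
of the four diagonals of $M'$ or on a neighbouring one. Passing to the
successor or to the predecessor of $M$ moves it by two such diagonals, in one
direction or the other, and the claim follows.

The molecules $N$ and $N'$ are distinct and overlap, so one of them is not in
$\cM$. As both lie within distance $C$ of the edge, so does an end of the chain
of $M$ or of the chain of $M'$.

Every edge in $\partial\bigcup(\cM\cap\cZ_i)$ is either free or of the kind
considered in Step 2. By Step 1 there are at most $CP$ such edges.
\end{proof}

\section{Convergence to a partition}\label{Sect2}
Let $\Om\subset\R^2$ be open and bounded, with Lipschitz boundary. From now on
$\e$ runs through an arbitrary sequence of positive numbers tending to $0$. We
denote by $\E^\e$ and $\cZ_i^\e$ the images of $\E$ and $\cZ_i$ under scaling
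by $\e$, and use the same terminology and the same formula for $\F$ at every
scale. Let $\E^\e(\Om)$ be the set of families in $\E^\e$ whose molecules are
contained in $\Om$. Such a family $\cM$ is finite and its union is a compact
subset of $\Om$, so that $\F(\cM,\Om)=\F(\cM,\R^2)$.

The \emph{phase function} $u_\cM$ of $\cM\in\E^\e$ is defined off the
\emph{grid lines} $\{x_1\in\e\Z\}\cup\{x_2\in\e\Z\}$. It equals $i$ on the
molecules of $\cM\cap\cZ_i^\e$ and $0$ on the empty cells. Let $\cP(\Om)$ be
the set of ordered partitions $A=(A_0,\dots,A_8)$ of $\Om$ into Borel sets of
finite perimeter. To $A$ we associate $u_A=\sum_i i\chi_{A_i}$, a function on
$\R^2$ which vanishes outside $\Om$. The convergence introduced in \cite{BGP}
can then be expressed as follows.

\begin{definition}\label{conv}
A sequence $\cM_\e\in\E^\e(\Om)$ \emph{converges} to $A\in\cP(\Om)$ if
$|\{u_{\cM_\e}\ne u_A\}|\to0$.
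\end{definition}

\begin{theorem}[compactness]\label{compact}
Every sequence $\cM_\e\in\E^\e(\Om)$ with $\sup_\e\F(\cM_\e,\Om)<+\infty$ has a
subsequence converging to some $A\in\cP(\Om)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{chains} and scaling, the eight essentially disjoint sets
$\bigcup(\cM_\e\cap\cZ_i^\e)\subset\Om$ have equibounded perimeters. Along a
subsequence they converge in measure to disjoint sets $A_1,\dots,A_8\subset\Om$
of finite perimeter \cite[Theorem 3.39]{AFP}. We let $A_0$ be the rest of $\Om$.
\end{proof}

\section{Asymptotic analysis}\label{Sect3}

\subsection{Definition of the energy densities}
Let $p=(i,j,\nu)$, with $i\ne j$ in $\{0,\dots,8\}$ and $\nu\in S^1$. For
$x\in\R^2$ and $w>0$ we define a flat interface and a strip around it by
\[
u_{p,x}(y)=\begin{cases} i&\text{if }(y-x)\cdot\nu>0,\\ j&\text{otherwise,}
\end{cases}
\qquad
\Sigma_w(x)=\{y:|(y-x)\cdot\nu|\le w\}.
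\]
A \emph{wall} of type $p$ and width $w$ is a family in $\E$ whose phase
function equals $u_{p,0}$ outside $\Sigma_w(0)$. Its energy is then
concentrated in $\Sigma_w(0)$. The basic example, of width $4$, is
\[
\cB_p=\bigl\{M\in\cZ_i: M\subset\{y\cdot\nu>0\}\bigr\}\cup
\bigl\{M\in\cZ_j: M\subset\{y\cdot\nu<0\}\bigr\}.
\]

\begin{definition}[energy density]\label{density}
Let $a_p(T)$ be the minimum of $\F(\cM,Q_T)$ over all $\cM\in\E$ which coincide
with $\cB_p$ on the molecules meeting the frame
$\{y\in Q_T:\dist(y,\partial Q_T)<4\}$. We set
\[
g(p)=\liminf_{T\to+\infty}\frac{a_p(T)}{T},\qquad f(p)=|\nu|_\infty\,g(p).
\]
\end{definition}

Testing with $\cB_p$ gives $g\le C$, and clearly $f(i,j,\nu)=f(j,i,-\nu)$.

\begin{remark}
We have followed the description in words of the boundary conditions in
\cite[Section 3.1]{BGP}. The formulas displayed there select instead the
molecules that meet $\{\pm y\cdot\nu>2\}$, some of which may overlap near the
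line $\{y\cdot\nu=0\}$. The convention adopted near this line is immaterial:
every wall of type $p$ leads to the same value $f(p)$ (see
Section~\ref{Sect4}).
\end{remark}

We record an elementary property of strips. Choose $\tau\perp\nu$ with
$|\tau|_\infty=1$. If $y=x+s\tau+t\nu$ with $|t|\le w$, then $|y-x|_\infty$
differs from $|s|$ by at most $w$. Hence
\begin{equation}\label{strip}
\bigl\{y\in\Sigma_w(x):\bigl||y-x|_\infty-\tfrac\rho2\bigr|\le w\bigr\}
\subset\bigcup_{\pm}\overline{Q_{6w}(x\pm\tfrac\rho2\tau)},
\end{equation}
and in particular
\begin{equation}\label{strip2}
\cH^1\bigl(\Sigma_w(x)\cap\partial Q_\rho(x)\bigr)\le Cw.
\end{equation}

A square $Q$ is \emph{$\e$-generic} if none of its sides lies on a grid line
at scale $\e$. Phase functions are then defined $\cH^1$-a.e.\ on $\partial Q$,
and we compare them by means of the pseudodistance
\[
d_Q(u,v)=\cH^1(\partial Q\cap\{u\ne v\}).
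\]

\begin{lemma}[pasting]\label{paste}
Let $\cM,\cN\in\E^\e$ and let $Q$ be an $\e$-generic square. Then the family
\[
\cG=\{M\in\cM:M\subset Q\}\cup\{M\in\cN:M\cap\overline Q=\emptyset\}
\cup(\cM\cap\cN)
\]
belongs to $\E^\e$, and for every Borel set $B$
\[
\F(\cG,B)\le\F(\cM,Q)+\F(\cN,B\setminus Q)+20\,d_Q(u_\cM,u_\cN)+80\e.
\]
\end{lemma}

\begin{proof}
Delete from $\cM$ and from $\cN$ the molecules which meet $\partial Q$ and do
not belong to both families, and call the results $\cM'$ and $\cN'$. Then $\cG$
coincides with $\cM'$ on the molecules meeting $Q$, and with $\cN'$ on those
meeting $\R^2\setminus Q$. Therefore $\cG\in\E^\e$ and
\[
\F(\cG,B)=\F(\cM',B\cap Q)+\F(\cN',B\setminus Q).
\]
Each deletion increases the energy by at most $10\e$. A cell lies in only one
molecule of each phase, so $u_\cM\ne u_\cN$ in every cell of a deleted
molecule. Moreover, a cell meeting $\partial Q$ contains in its interior either
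a vertex of $Q$ or a piece of $\partial Q$ of length $\e$. Hence at most
$4+d_Q(u_\cM,u_\cN)/\e$ molecules are deleted from each of the two families.
\end{proof}

We say that $\cG$ is obtained by \emph{pasting $\cM$ into $\cN$ on $Q$}. This
changes $\cN$ only on molecules meeting $\overline Q$, so pastings on squares
at distance at least $4\e$ from each other do not interact. If families $\cM_k$
are pasted into $\cN$ on a locally finite collection of such squares $Q^k$,
the resulting family $\cG$ therefore satisfies
\begin{equation}\label{many}
\F(\cG,B)\le\F\Bigl(\cN,B\setminus\bigcup_kQ^k\Bigr)
+\sum_k\Bigl(\F(\cM_k,Q^k)+20\,d_{Q^k}(u_{\cM_k},u_\cN)+80\e\Bigr),
\end{equation}
where the sum may be restricted to the squares within distance $4\e$ of $B$.

The next two lemmas are the lower and the upper bound for a flat interface.

\begin{lemma}\label{below}
If $\cM\in\E^\e$ and $Q=Q_\rho(x)$ is $\e$-generic, then for every $p$
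\[
\e\,a_p\Bigl(\frac\rho\e+20\Bigr)\le\F(\cM,Q)+20\,d_Q(u_\cM,u_{p,x})+C\e.
\]
\end{lemma}

\begin{proof}
After a scaling and a translation in $4\Z^2$ we may assume that $\e=1$ and
$|x|_\infty\le2$. Let $T=\rho+20$ and paste $\cM$ into $\cB_p$ on $Q$. The
molecules that are changed lie in $\overline{Q_{\rho+10}}$, so the result is a
competitor for $a_p(T)$. Outside $\Sigma_7(x)$ the family $\cB_p$ has phase
function $u_{p,x}$ and no energy. Thus $\F(\cB_p,Q_T\setminus Q)\le C$ by
\eqref{strip} with $w=12$, and $d_Q(u_{p,x},u_{\cB_p})\le C$ by \eqref{strip2}.
We conclude by Lemma~\ref{paste}.
\end{proof}

\begin{lemma}\label{wall}
For every $p$ and $\delta>0$ there exist a wall $\cW$ of type $p$ and a number
$K$ such that
\[
\F(\cW,Q_\rho(x))\le(g(p)+\delta)\rho+K\qquad
\text{for all }x\in\R^2,\ \rho>0.
\]
\end{lemma}

\begin{proof}
Let $T>10$ and let $\cM$ be a minimizer for $a_p(T)$. Set $L=T+8$ and let $r$
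be the odd integer in $[T-2,T)$. For $k\in\Z$ choose $z_k\in4\Z^2$ with
$|z_k-kL\tau|_\infty\le2$. The squares $Q^k=Q_r(z_k)$ are $1$-generic and at
distance at least $4$ from each other. Pasting $\cM+z_k$ into $\cB_p$ on $Q^k$
for every $k$, we obtain a wall $\cW$ of type $p$.

On $\partial Q^k$ the phase function of $\cM+z_k$ is that of $\cB_p+z_k$, which
equals $u_{\cB_p}$ outside $\Sigma_7(z_k)$. By \eqref{strip2}, each term of the
sum in \eqref{many} is at most $a_p(T)+C$. Outside the squares, the energy of
$\cB_p$ is carried by points $s\tau+t\nu$ with $|t|\le4$ and
$|s-kL|\ge r/2-6\ge L/2-11$ for all $k$. These lie within distance $C$ of the
midpoints $(k+\frac12)L\tau$, so each midpoint contributes at most $C$. Since
$|\tau|_\infty=1$, at most $\rho/L+C$ squares, and as many midpoints, lie
within distance $C$ of $Q_\rho(x)$. Therefore
\[
\F(\cW,Q_\rho(x))\le\Bigl(\frac\rho L+C\Bigr)\bigl(a_p(T)+C\bigr).
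\]
It remains to choose $T$ with $(a_p(T)+C)/T\le g(p)+\delta$.
\end{proof}

\begin{remark}[continuity]
Let $p=(i,j,\nu)$ and $p'=(i,j,\nu')$, and let $\cW$ be the wall given by
Lemma~\ref{wall} for $p'$, of width $w$. On $\partial Q_\rho$ we have
$u_\cW=u_{p,0}$ wherever $|y\cdot\nu|>w+\rho|\nu-\nu'|$. Apply
Lemma~\ref{below} to $\cW$ and $Q_\rho$, with $\e=1$, and let $\rho\to+\infty$
through odd integers. By \eqref{strip2} we get
$g(p)\le g(p')+\delta+C|\nu-\nu'|$. Hence $f$ is Lipschitz continuous in $\nu$.
We need this only to know that the integrands below are measurable.
\end{remark}

\subsection{$\Gamma$-limit}\label{limit}
Set $\F^\e_\Om(\cM)=\F(\cM,\Om)$ if $\cM\in\E^\e(\Om)$, and
$\F^\e_\Om(\cM)=+\infty$ otherwise. For $A\in\cP(\Om)$ let
\begin{align*}
\F_\Om(A)={}&\sum_{0\le i<j\le8}\int_{\Om\cap\partial^*A_i\cap\partial^*A_j}
f(i,j,\nu^i)\,d\cH^1\\
&+\sum_{i=1}^8\int_{\partial\Om\cap\partial^*A_i}f(i,0,\nu^i)\,d\cH^1,
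\end{align*}
where $\partial^*A_i$ is the reduced boundary of $A_i$ and $\nu^i$ is its inner
normal.

\begin{theorem}[Braides, Garroni and Palombaro]\label{main}
For every bounded open set $\Om\subset\R^2$ with Lipschitz boundary, $\F_\Om$
is the $\Gamma$-limit of $\F^\e_\Om$ for the convergence in
Definition~{\rm\ref{conv}}. That is, for every sequence $\e\to0^+$ and every
$A\in\cP(\Om)$:
\begin{itemize}
\item[(i)] if $\cM_\e\in\E^\e(\Om)$ converges to $A$, then
$\liminf_\e\F^\e_\Om(\cM_\e)\ge\F_\Om(A)$;
\item[(ii)] there exists $\cM_\e\in\E^\e(\Om)$ converging to $A$ such that
$\limsup_\e\F^\e_\Om(\cM_\e)\le\F_\Om(A)$.
\end{itemize}
\end{theorem}

Fix $A\in\cP(\Om)$ and write $u=u_A$. Since $\Om$ is Lipschitz, the sets $A_i$
have finite perimeter in $\R^2$. Let
$J=\bigcup_{i=1}^8\partial^*A_i\subset\overline\Om$, and let $\lambda$ be the
finite measure obtained by restricting $\cH^1$ to $J$. We use the structure
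theorems for sets of finite perimeter and for partitions
\cite[Theorems 3.59 and 4.17]{AFP} in the following form. For $\lambda$-a.e.\
$x$ there is a triple $p(x)=(i,j,\nu)$ with $i\neq j$, unique up to replacing
it by $(j,i,-\nu)$, such that as $\rho\to0$
\begin{equation}\label{structure}
|Q_\rho(x)\cap\{u\ne u_{p(x),x}\}|=o(\rho^2),\qquad
\lambda(Q_\rho(x))=\frac{\rho}{|\nu|_\infty}+o(\rho).
\end{equation}
The measure $\mu=f(p(\cdot))\lambda$ has total mass $\F_\Om(A)$, and
$\mu\le C\lambda$. Since $\lambda$-a.e.\ $x$ is a Lebesgue point of
$f(p(\cdot))$ with respect to $\lambda$, for such $x$ we also have
\begin{equation}\label{lebesgue}
\mu(Q_\rho(x))=g(p(x))\rho+o(\rho).
\end{equation}

\begin{lemma}[covering]\label{cover}
Let $\cM_\e\in\E^\e$ satisfy $u_{\cM_\e}\to u$ a.e., and let $0<\delta<1$.
There exist finitely many squares $Q^k=Q_{\rho_k}(x_k)$, with disjoint closures
and $\e$-generic for all $\e$ in the sequence, and triples
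$p_k=(i_k,j_k,\nu_k)$, such that:
\begin{itemize}
\item[(a)] $\rho_k\le\delta$, $\ \sum_k\rho_k\le C$ and
$\ \lambda(\R^2\setminus\bigcup_kQ^k)\le\delta$;
\item[(b)] $|\F_\Om(A)-\sum_kg(p_k)\rho_k|\le C\delta$;
\item[(c)] $\limsup_\e d_{Q^k}(u_{\cM_\e},u_{p_k,x_k})\le\delta\rho_k$;
\item[(d)] either $Q^k\subset\Om$, or $j_k=0$ and
$\{y\in Q^k:(y-x_k)\cdot\nu_k>\delta\rho_k\}\subset\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a point $x\in J$ at which \eqref{structure} and \eqref{lebesgue} hold
and, if $x\in\partial\Om$, at which $\partial\Om$ is differentiable. By
Rademacher's theorem $\lambda$-a.e.\ point is of this kind. If
$x\in\partial\Om$ then, since $u=0$ outside $\Om$, we can write
$p(x)=(i,0,\nu)$ with $\nu$ the inner normal to $\Om$. Consequently, for all
sufficiently small $\rho\le\delta$, the square $Q=Q_\rho(x)$ and the triple
$p(x)$ satisfy (d) and
\begin{equation}\label{good}
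\lambda(Q)\ge\rho/2,\qquad|\mu(Q)-g(p(x))\rho|\le\delta\rho.
\end{equation}
For a.e.\ $\rho$ the square $Q$ is $\e$-generic for all $\e$,
$\lambda(\partial Q)=0$, and, by Fubini's theorem and dominated convergence,
$d_Q(u_{\cM_\e},u)\to0$. Finally,
\[
\int_0^r d_{Q_\rho(x)}(u,u_{p(x),x})\,d\rho
=2\,|Q_r(x)\cap\{u\ne u_{p(x),x}\}|=o(r^2).
\]
Thus, for every small $r$, we have $d_Q(u,u_{p(x),x})\le\delta\rho$ for a set
of $\rho\in(0,r)$ of positive measure. Hence $x$ is the centre of arbitrarily
small squares with all these properties, and they satisfy (c).

By Vitali's covering theorem for Hausdorff measures \cite[Theorem 1.10]{Fa},
among the closures of such squares there is a finite or countable disjoint
collection which either covers $\cH^1$-almost all of $J$ or has diameters with
infinite sum. The second alternative is excluded, because \eqref{good} gives
$\sum_k\rho_k\le2\lambda(\R^2)$. A sufficiently large finite subcollection
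satisfies (a). Then (b) follows from \eqref{good} and $\mu\le C\lambda$.
\end{proof}

For the upper bound we also need a discretization of $A$ whose energy is of
the right order.

\begin{lemma}\label{crude}
There exist $\cD_\e\in\E^\e(\Om)$ such that $u_{\cD_\e}\to u$ a.e.\ and
\[
\limsup_{\e\to0}\F(\cD_\e,B)\le C\lambda(B)\qquad
\text{for every closed set }B.
\]
\end{lemma}

\begin{proof}
Define
\[
\cD_\e=\bigcup_{i=1}^8\bigl\{M\in\cZ_i^\e: M\subset\Om,\
|M\setminus A_i|<\e^2/2\bigr\}.
\]
At most one of the sets $A_i$ fills more than half of a given cell, so
$\cD_\e\in\E^\e(\Om)$. Let $x\in\Om$ be a point of density $1$ for $A_i$, where
$0\le i\le 8$. For small $\e$, a molecule containing $x$ belongs to $\cD_\e$ if
and only if its phase is $i$. This proves that $u_{\cD_\e}\to u$ a.e.

An edge in $\partial\bigcup\cD_\e$ separates two molecules $M\in\cD_\e$ and
$M'\notin\cD_\e$ of the same tiling $\cZ_i^\e$. Let $D$ be the disc of radius
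$5\e$ centred at its midpoint. Then $|D\cap A_i|\ge|M\cap A_i|\ge\e^2$. We also
have $|D\setminus A_i|\ge c\e^2$. Indeed, either $|M'\setminus A_i|\ge\e^2/2$,
or $M'$ contains a point outside $\Om$, and then $|D\setminus\Om|\ge c\e^2$
because $\Om$ is Lipschitz. The relative isoperimetric inequality
\[
\min\{|D\cap A_i|,|D\setminus A_i|\}^{1/2}\le C\,\cH^1(D\cap\partial^*A_i)
\]
now gives $\e\le C\lambda(D)$. These discs have bounded overlap, so summing
over the edges that meet $B$ we obtain
$\F(\cD_\e,B)\le C\lambda(\{y:\dist(y,B)\le6\e\})$. Since $B$ is closed, the
right-hand side tends to $C\lambda(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
\emph{Lower bound.}
Let $\cM_\e\in\E^\e(\Om)$ converge to $A$. Passing to a subsequence, we may
assume that the lower limit of the energies is a limit and that
$u_{\cM_\e}\to u$ a.e. Take the squares of Lemma~\ref{cover} and apply
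Lemma~\ref{below} in each of them. By (c) and the definition of $g$, and then
by (a) and (b),
\begin{align*}
\lim_{\e\to0}\F^\e_\Om(\cM_\e)&\ge\sum_k\liminf_{\e\to0}\F(\cM_\e,Q^k)\\
&\ge\sum_k\bigl(g(p_k)-20\delta\bigr)\rho_k\ge\F_\Om(A)-C\delta.
\end{align*}
Letting $\delta\to0$ proves (i).

\smallskip
\emph{Upper bound.}
Fix $\delta\in(0,1)$ and apply Lemma~\ref{cover} to the sequence $\cD_\e$ of
Lemma~\ref{crude}. Let $\cW^k$ be the wall given by Lemma~\ref{wall} for $p_k$
and $\delta$. Choose $z^k_\e\in4\e\Z^2$ converging to
$x_k+2\delta\rho_k\nu_k$, and set $\cW^k_\e=\e\cW^k+z^k_\e$. For small $\e$,
let $\cG_\e$ be obtained by pasting $\cW^k_\e$ into $\cD_\e$ on $Q^k$ for every
$k$.

For small $\e$ the strip in which $\cW^k_\e$ passes from phase $j_k$ to phase
$i_k$ is contained in
\begin{equation}\label{shift}
\{y:\delta\rho_k<(y-x_k)\cdot\nu_k<3\delta\rho_k\}.
\end{equation}
By (d), the molecules of $\cW^k_\e$ contained in $Q^k$ then lie in $\Om$. Hence
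$\cG_\e\in\E^\e(\Om)$. Moreover, by \eqref{shift}, \eqref{strip2} and (c),
\[
\limsup_{\e\to0}d_{Q^k}(u_{\cW^k_\e},u_{\cD_\e})\le C\delta\rho_k,
\]
while $\limsup_\e\F(\cW^k_\e,Q^k)\le(g(p_k)+\delta)\rho_k$ by Lemma~\ref{wall}
and scaling. We insert these bounds in \eqref{many}, with $B=\R^2$. Using
Lemma~\ref{crude}, and then (a) and (b), we find
\begin{align*}
\limsup_{\e\to0}\F^\e_\Om(\cG_\e)
&\le C\lambda\Bigl(\R^2\setminus\bigcup_kQ^k\Bigr)
+\sum_k\bigl(g(p_k)+C\delta\bigr)\rho_k\\
&\le\F_\Om(A)+C\delta.
\end{align*}
Finally, $\cG_\e$ differs from $\cD_\e$ only within distance $4\e$ of the
squares, so that by (a)
\[
\limsup_{\e\to0}|\{u_{\cG_\e}\ne u\}|\le\sum_k\rho_k^2\le C\delta.
\]
Letting $\delta=\delta(\e)$ tend to $0$ slowly enough, we obtain the sequence
required in (ii).
\end{proof}

\section{Generalizations and remarks}\label{Sect4}
1. The proofs of Lemmas~\ref{below} and~\ref{wall} use only that $\cB_p$ is a
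wall. They hold for any other wall of type $p$, with constants depending on its
width. Let $\tilde a_p(T)$ be the minimum in Definition~\ref{density} with such
a wall as boundary datum. Apply Lemma~\ref{below}, for $\tilde a_p$, to the
wall that Lemma~\ref{wall} provides for $a_p$, on a $1$-generic square
$Q_{T-20}(x)$ with $|x|\le1$. By \eqref{strip2} the term $d_Q$ stays bounded as
$T\to+\infty$, and therefore
\[
\limsup_{T\to+\infty}\frac{\tilde a_p(T)}T\le
\liminf_{T\to+\infty}\frac{a_p(T)}T.
\]
The two data can be exchanged. Hence the lower limit defining $g$ is a limit,
and it does not depend on the wall chosen as boundary datum.

\smallskip
2. In \cite[Section 4]{BGP} a free edge is also allowed to carry a positive
weight $c_R$ or $c_S$, according to the type of the molecule it belongs to.
This energy is local, translation invariant and comparable to $\F$, and a
deletion increases it by at most $10\e(c_R\vee c_S)$. Our proofs apply to it
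with different constants.

\smallskip
3. The particular shape of the molecules matters only in Lemma~\ref{chains},
which is not used in Section~\ref{Sect3}. Apart from the values of the
constants, the proof of Theorem~\ref{main} relies on one property of the
molecules: they are partitioned into finitely many periodic tilings of the
plane.

\end{document}
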